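\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\FF{\mathbb{F}}
\newcommand\KK{\mathbb{K}}
\newcommand\Aff{\mathbb{A}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\Zh{\widehat{\ZZ}}
\newcommand\Qb{\overline{\QQ}}
\newcommand\cL{\mathcal{L}}
\newcommand\cG{\mathcal{G}}
\newcommand\fg{\mathfrak{g}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Wh}{Wh}

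\title{Metabelian Galois symmetry on manifold structures of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the action of $\Gal(\Qb/\QQ)$ on the normal invariants and Whitehead torsions of the manifold structures of smooth complete varieties, for every fundamental group and every dimension. Hu proved that the action on topological structures is abelian for simply-connected varieties. In general it is not. It factors through the Galois group of the field generated by the roots of unity and the numbers $p^{1/p^N}$ with $p$ prime, and no smaller field suffices, even for varieties with finite fundamental group. This metabelian action extends canonically to the entire profinite structure set. The main step is a formula for the Whitehead torsion of a Galois conjugation.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complete variety over $\Qb\subset\CC$ and let $\sigma\in\Gal(\Qb/\QQ)$. The manifolds underlying $X$ and its conjugate $X^\sigma$ may have different fundamental groups (\cite{Serre}). Nevertheless the isomorphism of schemes $u_\sigma:X^\sigma\to X$ induces an equivalence of their profinite completions (\cite{AM}). In this way $\sigma$ moves one manifold structure on a profinite homotopy type to another. Sullivan posed the following problem.

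\begin{question}[{\cite[p.~271, Problem 4]{SullivanMIT}}]
How does $\Gal(\Qb/\QQ)$ act on the manifold structures that nonsingular varieties define in a profinite homotopy type?
\end{question}

Hu \cite{Hu} answered this for topological structures on simply-connected varieties of dimension at least $3$. He records a structure by its profinite normal invariant. He shows that the action factors through the cyclotomic character $\chi:\Gal(\Qb/\QQ)\to\Zh^\times$, and that it extends to all normal invariants. Hu and Zhang \cite{HZ} proved an $l$-adic version in arbitrary characteristic, assuming that the pro-$l$ fundamental group is trivial.

In the presence of a fundamental group, a homotopy equivalence of manifolds has a second basic invariant, its Whitehead torsion. We define a \textbf{profinite structure set} which records both invariants (Definition \ref{def-structure-set}). It turns out that the torsion sees a non-abelian part of the Galois group. For a prime $p$, define $\kappa_p(\sigma)\in\ZZ_p$ by
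\[
\sigma(p^{1/p^N})=\exp\big(2\pi i\,\kappa_p(\sigma)/p^N\big)\,p^{1/p^N}\qquad(N\geq1),
\]
using positive real roots. Put $\kappa=(\kappa_p)_p$, which takes values in $\Zh$, and
\[
\KK=\QQ\big(\mu_\infty,\ p^{1/p^N}:\ p\text{ prime},\ N\geq1\big).
\]
Our result is the following; the precise statements are in Section \ref{sec-main}.

\begin{theorem}\label{thm-intro}
Let $X$ be any smooth, complete, connected variety over $\Qb$, of dimension $n\geq1$.
\begin{enumerate}
\item The Galois action on the algebraic elements of the profinite structure set of $X$ factors through the metabelian group $\Gal(\KK/\QQ)$. It extends canonically to the entire set.
\item The normal invariant of $u_\sigma$ (stably complex, smooth, PL or topological) depends only on $\chi(\sigma)$. Its profinite Whitehead torsion is
\[
\tau(u_\sigma)=\frac{\kappa(\sigma)}{\chi(\sigma)}\cdot\Theta\big(c_{n-1}(X)\cap[X]\big).
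\]
Here $\Theta$ is induced by Oliver's description of $SK_1$ of $p$-adic group rings.
\item The field $\KK$ cannot be replaced by a smaller one. This is so for each single curve of genus at least $2$, and for the class of projective varieties with finite fundamental group and any fixed dimension $n\geq3$.
\end{enumerate}
\end{theorem}

Whitehead torsion is a topological invariant. Hence the abelian answer of \cite{Hu} fails without simple connectivity, already for topological structures. For varieties which are not complete, we show that the torsion still vanishes on the second derived subgroup of the Galois group (Theorem \ref{thm-open}).

The statement on normal invariants is the expected extension of Hu's theorem. Like his, it rests on Sullivan's proof of the Adams conjecture \cite{Sullivan74}, which we combine with the transfer argument of Becker and Gottlieb \cite{BG}. The main work is the torsion formula. Determinants of Galois actions on cohomology with local coefficients are the subject of the theory of $\varepsilon$-factors, and our use of Lefschetz pencils follows T.~Saito \cite{Saito}. However, the torsion above lies in $SK_1$, so no determinant detects it.

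We first express the torsion of punctured spheres by a $2$-cocycle. This is a non-commutative form of the beta function of Ihara and Anderson \cite{Ihara,Anderson}, and a profinite relative of the Jacobian studied in \cite{AT,AET}. We then choose a pencil whose number of singular fibers is highly divisible, glue the singular fibers to each other, and apply the index theorem of Dwyer, Weiss and Williams \cite{DWW}. Finally we evaluate the cocycle with Oliver's logarithm \cite{Oliver}. The Kummer character of $p$ enters through the effect of the $p$-adic Frobenius on Gauss sums, as in Coleman's work \cite{Coleman}.

Two limits of the result should be stated. It concerns the maps $u_\sigma$, and does not assert that $X^\sigma$ and $X$ are abstractly non-homeomorphic. Also, for ordinary homotopy equivalences and $n\geq3$, the normal invariant and the torsion determine a structure up to the action of the surgery group $L^s_{2n+1}(\ZZ\pi_1X)$. This group vanishes if $\pi_1X$ has odd order (\cite{Bak}), but not in general, and we do not treat a profinite version of this secondary invariant.

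\section{Profinite structure set and metabelian Galois symmetry}\label{sec-def}

Throughout, $\sigma\in\Aut(\CC)$, a variety is identified with its space of complex points, and $\widehat X$ denotes the profinite homotopy type. The conjugate $X^\sigma$ is obtained by applying $\sigma$ to the defining equations, and $u_\sigma:X^\sigma\to X$ is the projection. Thus $(X^\sigma)^\rho=X^{\rho\sigma}$. If $X$ is smooth and complete of dimension $n$, then $u_\sigma$ has degree $\chi(\sigma)^{-n}$.

In this section $X$ and $Y$ are closed, connected, stably complex manifolds of dimension $2n\geq2$, and $f:\widehat X\to\widehat Y$ is an equivalence.

\subsection*{Normal invariants}
Let $\widehat S$ be the profinitely completed sphere spectrum and $\widehat G$ its space of self-equivalences. A map $T:Y\to\widehat{BU}$, viewed as a bundle of rank $n$, has an associated fibration $S^T$ with fiber $\Sigma^{2n}\widehat S$. Let $N(Y)$ be the set of homotopy classes of pairs $(T,t)$, where $t:S^T\to S^{TY}$ is a fiberwise equivalence. Subtracting $TY$ gives
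\[
N(Y)=[Y,F],\qquad F=\operatorname{fib}(\widehat{BU}\to B\widehat G)\simeq\Zh^\times\times(G/U)^\wedge .
\]
The first factor records the degree of $t$. There are forgetful maps to the smooth, PL and topological normal invariants. The last target, $[Y,(G/TOP)^\wedge]$, is the profinite normal structure set of \cite{Hu}.

The fibrations $S^T$, their maps and their spectra of sections depend only on $\widehat Y$. By duality, so do their completed Thom spectra. We write $f_*$ for transport along $f$. Let $c_Y$ be the Pontryagin--Thom collapse class in $\pi_0$ of the Thom spectrum of $-TY$. By Atiyah duality on $Y$, there is a unique homotopy class of fiberwise maps $S^{-TY}\to f_*S^{-TX}$ taking $c_Y$ to $f_*c_X$. Its degree is $\deg f$, so it is an equivalence. Let $t_f:f_*S^{TX}\to S^{TY}$ be its dual. The \textbf{normal invariant} of $f$ is
\[
\eta(f)=(f_*TX,t_f)\in N(Y).
\]

\subsection*{Whitehead torsion}
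For a finite group $H$ and $m\geq1$, put
\[
\Wh(\ZZ/m[H])=K_1(\ZZ/m[H])\big/\big((\ZZ/m)^\times\times H\big),\qquad
\Wh(\Zh H)=\varprojlim_m\Wh(\ZZ/m[H]).
\]
We write $K_1(\Zh H)=\varprojlim_m K_1(\ZZ/m[H])=\prod_pK_1(\ZZ_pH)$. Reduction modulo the square of the augmentation ideal is a natural retraction $K_1(\Zh H)\to\Zh^\times\times H^{ab}$. We identify $\Wh(\Zh H)$ with its kernel. It contains $SK_1(\Zh H)=\prod_pSK_1(\ZZ_pH)$, where $SK_1(\ZZ_pH)$ consists of the elements with determinant $1$ in every representation of $H$ over $\Qb_p$.

Let $\widehat{\Wh}(Y)=\varprojlim\Wh(\Zh H)$, the limit being over the finite quotients $H$ of $\pi_1Y$. Each $H$ and $m$ give a local system $\cL$ of free $\ZZ/m[H]$-modules of rank one. The map $f$ induces an equivalence $C^*(Y;\cL)\to C^*(X;f^*\cL)$ of cellular cochain complexes. The torsions of these equivalences define the \textbf{Whitehead torsion} $\tau(f)\in\widehat{\Wh}(Y)$. For the completion of an ordinary homotopy equivalence this is the image of the usual torsion, in the cochain convention. We have $\tau(fg)=\tau(f)+f_*\tau(g)$, and homeomorphisms have zero torsion (\cite{Chapman}).

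\begin{definition}\label{def-structure-set}
The \textbf{profinite structure set} of $Y$ is $\mathbf S(Y)^\wedge=N(Y)\times\widehat{\Wh}(Y)$. The class of $f$ is $[f]=(\eta(f),\tau(f))$.
\end{definition}

\subsection*{The symmetry}
The map $u_\sigma$ acts on the \'etale homotopy type of the morphism $[(\Aff^r-0)/GL_r]\to BGL_r$, which is the completed universal sphere bundle (\cite{Sullivan74,Friedlander}). Let $\psi_\sigma$ be the inverse of the action on $\widehat{BU}(r)$. It multiplies $c_i$ by $\chi(\sigma)^i$. The action on the total space is a fiberwise equivalence $h_\sigma:S^{\psi_\sigma\gamma}\to S^\gamma$ of degree $\chi(\sigma)^{-r}$, where $\gamma$ is the universal bundle. The construction is compatible with direct sums. Since homotopy classes of maps into $F$ form profinite groups, it passes to the limit over $r$. So it defines a pair $(\psi_\sigma T,h_\sigma)$, of degree $\chi(\sigma)^{-n}$, for every $T:Y\to\widehat{BU}$ of rank $n$, compatibly with composition of automorphisms.

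\begin{lemma}\label{lem-adams}
The class of $(\psi_\sigma\gamma-\gamma,h_\sigma)$ in $[BU(r),F]$ depends only on $\chi(\sigma)$.
\end{lemma}

This is proved in Section \ref{sec-normal}. Thus $\lambda=\chi(\sigma)\in\Zh^\times$ acts on $N(Y)$ by $\lambda(T,t)=(\psi_\sigma T,t\circ h_\sigma)$. For $\eta=(T,t)$, put
\[
z(\eta)=\deg(t)\,c_{n-1}(T)\cap[Y]\in H_2(Y;\Zh).
\]
Then
\begin{equation}\label{eq-z}
z(\lambda\eta)=\lambda^{-1}z(\eta),\qquad z(\eta(f))=f_*\big(c_{n-1}(X)\cap[X]\big).
\end{equation}

Let $\overline H_2(H)$ be the quotient of $H_2(H;\ZZ)$ by the classes of tori, that is, of commuting pairs. For a $p$-group $P$, Oliver \cite[Chapter 8]{Oliver} constructs a natural isomorphism $O:SK_1(\ZZ_pP)\to\overline H_2(P)$. We recall it in Section \ref{sec-theta}, where we also prove the next lemma and fix its sign.

\begin{lemma}\label{lem-theta}
There is a homomorphism $\Theta:H_2(H;\ZZ)\to SK_1(\Zh H)$, natural in the finite group $H$, which on $p$-groups is induced by $O^{-1}$ up to a universal sign.
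\end{lemma}

Since $H_2(H;\ZZ)$ is generated by classes from Sylow subgroups, this determines $\Theta$. In the limit we obtain $\Theta:H_2(Y;\Zh)\to\widehat{\Wh}(Y)$.

Give $\Zh\rtimes\Zh^\times$ the product $(k,\lambda)(k',\lambda')=(k+\lambda k',\lambda\lambda')$. Then $(\kappa,\chi)$ embeds $\Gal(\KK/\QQ)$ in this group.

\begin{definition}\label{def-symmetry}
The \textbf{metabelian Galois symmetry} of $\Zh\rtimes\Zh^\times$ on $\mathbf S(Y)^\wedge$ is
\[
(k,\lambda)\cdot(\eta,\tau)=\big(\lambda\eta,\ \tau+\lambda^{-1}k\,\Theta(z(\eta))\big).
\]
\end{definition}

This is a group action by the first identity of \eqref{eq-z}.

We shall need the image of $\kappa$. The fields $\QQ(2^{1/4})$ and $\QQ(p^{1/p})$, for $p$ odd, are not normal, while $\sqrt2\in\QQ(\mu_8)$. Hence the homomorphism $\kappa|_{\ker\chi}$ has image
\begin{equation}\label{eq-image}
\kappa(\ker\chi)=2\Zh .
\end{equation}
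As $\kappa_2(\sigma)$ is odd when $\sigma\sqrt2=-\sqrt2$, the function $\kappa/\chi$ takes every value in $\Zh$.

\section{Main Theorems}\label{sec-main}

Let $Y$ be a smooth, complete, connected complex variety of dimension $n\geq1$. An \textbf{algebraic element} of $\mathbf S(Y)^\wedge$ is the class of an equivalence $f:\widehat X\to\widehat Y$ with $X$ a smooth complete variety. In \cite{Hu} the map $f$ is also required to come from a morphism of schemes; we do not need this. The Galois action sends $f$ to $f\circ u_\sigma$.

\begin{theorem}\label{thm-main}
For every such $f$ and every $\sigma\in\Aut(\CC)$,
\[
[f\circ u_\sigma]=(\kappa(\sigma),\chi(\sigma))\cdot[f].
\]
Thus the Galois action on algebraic elements is well defined, factors through $\Gal(\KK/\QQ)$, and extends canonically to all of $\mathbf S(Y)^\wedge$.
\end{theorem}

For varieties over $\Qb$, the equivalence $u_\sigma$ depends only on $\sigma|_{\Qb}$ (\cite[Corollary 12.12]{AM}). So the same statement holds for $\Gal(\Qb/\QQ)$. If $Y$ is simply-connected, then $\widehat{\Wh}(Y)=0$ and we recover the factorization through $\chi$ of \cite{Hu}.

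The theorem follows from two computations.

\begin{lemma}\label{lem-normal}
For a smooth, complete, connected variety $X$, we have $\eta(u_\sigma)=(\psi_\sigma TX,h_\sigma)$.
\end{lemma}

The second one needs no smoothness. For a complete variety $X$, let $z(X)\in H_2(X;\ZZ)$ be the component of degree $2$ of MacPherson's Chern class \cite{MacPherson}. If $X$ is smooth of dimension $n$, then $z(X)=c_{n-1}(X)\cap[X]$.

\begin{theorem}\label{thm-torsion}
For every complete connected complex variety $X$,
\[
\tau(u_\sigma)=\chi(\sigma)^{-1}\kappa(\sigma)\,\Theta(z(X)).
\]
\end{theorem}

Lemma \ref{lem-normal} is proved in Section \ref{sec-normal}, and Theorem \ref{thm-torsion} in Sections \ref{sec-cocycle} and \ref{sec-theta}.

\begin{proof}[Proof of Theorem \ref{thm-main}]
By uniqueness, $t_{fu_\sigma}=t_f\circ f_*t_{u_\sigma}$. So Lemma \ref{lem-normal} gives $\eta(fu_\sigma)=\chi(\sigma)\eta(f)$. By Theorem \ref{thm-torsion}, the naturality of $\Theta$ and \eqref{eq-z},
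\[
\tau(fu_\sigma)=\tau(f)+f_*\tau(u_\sigma)=\tau(f)+\chi(\sigma)^{-1}\kappa(\sigma)\Theta\big(z(\eta(f))\big).\qedhere
\]
\end{proof}

With \eqref{eq-image}, this says exactly when the abelian answer survives.

\begin{corollary}
The Galois action on the orbit of $[\mathrm{id}_Y]$ factors through $\chi$ if and only if $2\,\Theta(z(Y))=0$.
\end{corollary}

\begin{theorem}\label{thm-sharp}
Suppose that $\sigma$ is not the identity on $\KK$.
\begin{enumerate}
\item For every smooth complete curve $Y$ of genus at least $2$, we have $[u_\sigma]\neq[\mathrm{id}_Y]$.
\item For every $n\geq3$ there is a smooth projective $n$-fold $Y$ over $\Qb$, with finite fundamental group, such that $[u_\sigma]\neq[\mathrm{id}_Y]$.
\end{enumerate}
If $\chi(\sigma)=1$, then in both cases $u_\sigma$ has trivial normal invariant and nonzero torsion.
\end{theorem}

This is proved at the end of Section \ref{sec-theta}, and completes Theorem \ref{thm-intro}.

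For an arbitrary variety with an $H$-torsor, the torsion of $u_\sigma$ is defined by cochains with compact support (Section \ref{sec-cocycle}). The following is proved in Section \ref{sec-open}.

\begin{theorem}\label{thm-open}
The torsion of $u_\sigma$ vanishes for all complex varieties and all finite torsors if and only if it vanishes for the abelian torsors on $\PP^1-\{0,1,\infty\}$. This holds whenever $\sigma|_{\Qb}$ lies in the closed second derived subgroup of $\Gal(\Qb/\QQ)$.
\end{theorem}

\section{Proofs of Lemmas \ref{lem-adams} and \ref{lem-normal}}\label{sec-normal}

\begin{proof}[Proof of Lemma \ref{lem-adams}]
Let $M\subset GL_r$ be the group of monomial matrices. Up to homotopy, $BM\to BU(r)$ is a bundle whose fiber is a closed manifold of Euler characteristic $1$. Since $F$ is an infinite loop space with profinite homotopy groups, the transfer \cite{BG}, applied over skeleta, shows that $[BU(r),F]\to[BM,F]$ is injective. The restricted class is determined by the action of $\sigma$ on the profinite homotopy type of the morphism
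\[
[(\Aff^r-0)/M]\longrightarrow[\Aff^r/M].
\]

Cover $\Aff^r-0$ by the open sets $\{v_i\neq0\}$. Modulo the diagonal torus, each intersection of these sets is a product of copies of $[\Gm/\Gm]$ and $[\Aff^1/\Gm]$. By descent and the K\"unneth formula, the displayed morphism, with its Galois action, is therefore obtained functorially from $[\Gm/\Gm]\to[\Aff^1/\Gm]$. One takes products, a finite homotopy colimit, and homotopy orbits for the symmetric group. The last morphism has the profinite homotopy type of $\ast\to K(\Zh,2)$. A self-equivalence of it is determined up to homotopy by its degree, which here is $\chi(\sigma)^{-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-normal}]
Let $\Delta:X\to X\times X$ be the diagonal. Its Thom class gives a homotopy class $\delta_X$ of sections of $\mathrm{pr}_1^*S^{TX}$ over $X\times X$. Under Atiyah duality, that is, cap product with $c_X\times c_X$, it corresponds to $\Delta_*c_X$. Hence $t_{u_\sigma}$ carries $(u_\sigma)_*\delta_{X^\sigma}$ to $\delta_X$.

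This property characterizes $t_{u_\sigma}$. Any other fiberwise equivalence differs from it by a unit $v\in\widehat S^0(X)$. If $\mathrm{pr}_1^*v\cdot\delta_X=\delta_X$, then $\Delta_*(v\cap c_X)=\Delta_*c_X$. Projecting to the second factor gives $v\cap c_X=c_X$, so $v=1$.

It remains to see that $h_\sigma$ has the property. We use cohomotopy twisted by the pullback of $S^{TX}$. The Thom class of the pair $(TX,TX-0)$ is tautological: it is the zero section of the fiberwise suspension of $TX-0$, with its canonical null-homotopy over $TX-0$. So $h_\sigma$ preserves it. Let $D\to\Aff^1$ be the deformation to the normal cone of $\Delta$. The inclusions of the fibers over $0$ and $1$,
\[
(TX,TX-0)\longrightarrow(D,D-X\times\Aff^1)\longleftarrow(X\times X,X\times X-\Delta),
\]
induce isomorphisms on twisted cohomotopy which match the Thom classes. These are morphisms of varieties over $X$, so they commute with $u_\sigma$. Hence $h_\sigma$ carries $(u_\sigma)_*\delta_{X^\sigma}$ to $\delta_X$.
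\end{proof}

\section{Reduction of Theorem \ref{thm-torsion} to a cocycle}\label{sec-cocycle}

Fix $\sigma$. Let $\Lambda=\ZZ/m[H]$, and let $A=\Wh(\Lambda)$, a finite abelian group. We write $e$ for the Euler characteristic.

A \textbf{basing} of a complex of $\Lambda$-modules is an isomorphism, in the derived category, with a bounded complex of based free modules of finite rank. Two basings are identified if they differ by zero torsion in $A$. We use the standard additivity of basings and torsions in short exact sequences of complexes (\cite{Milnor}).

Let $X$ be a variety with an $H$-torsor, not necessarily connected, and let $\cL$ be the associated local system. A stratification of $X$ by semialgebraic cells gives a basing of $R\Gamma_c(X,\cL)$. Refinement does not change it, because $\cL$ is constant on each cell. We call it the \textbf{cell basing}. By the comparison theorem, $u_\sigma$ induces an isomorphism
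\[
R\Gamma_c(X,\cL)\longrightarrow R\Gamma_c(X^\sigma,u_\sigma^*\cL).
\]
Let $\tau(X)\in A$ be its torsion. It is natural in $m$ and $H$, and it vanishes for trivial torsors. For complete $X$ it is the image of $\tau(u_\sigma)$. For a closed subvariety $Z\subset X$,
\begin{equation}\label{eq-add}
\tau(X)=\tau(Z)+\tau(X-Z).
\end{equation}

Call a morphism $f:X\to B$ a \textbf{bundle} if it extends to a proper morphism $\overline X\to B$ such that the pair $(\overline X,\overline X-X)$ and its conjugate are topologically locally trivial over the base. Every morphism is a bundle over a dense open subset (\cite{Verdier}). For a bundle, $\cG=Rf_!\cL$ is locally constant. By \cite{Chapman}, parallel transport preserves the cell basings of its stalks.

\begin{lemma}\label{lem-deform}
The torsion $\tau(X_b)$ is independent of $b\in B$ in each of the following cases.
\begin{enumerate}
\item $f:X\to B$ is a bundle and $B$ is connected.
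\item $B$ is a smooth connected curve and $X=\overline X-D$. Here $\overline X$ is smooth, the morphism $\overline X\to B$ is proper with a single critical point $x\notin D$, this point is nondegenerate, and $D$ is a divisor smooth over $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The basings of the stalks of $\cG$ form a finite \'etale $A$-torsor over $B$. The cell basings are a continuous section, hence an algebraic one. The cell basings of the conjugate fibers, transported by $u_\sigma$, are another algebraic section. The difference $b\mapsto\tau(X_b)$ is therefore constant.

(2) Let $0=f(x)$, and let $\bar\eta$ be a geometric generic point of the henselization of $B$ at $0$. The cone of the specialization map $\cG_0\to\cG_{\bar\eta}$ is $\Phi\otimes\cL_x$, where the vanishing cycle complex $\Phi$ is a shift of a free $\ZZ/m$-module of rank one (\cite[XIII, XV]{SGA7}). This cone has a canonical basing, since scalars and elements of $H$ are zero in $A$. So a basing of $\cG_0$ determines one of $\cG_{\bar\eta}$, by a rule which commutes with $u_\sigma$.

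By \cite[XIV]{SGA7}, the rule can be computed in the classical topology. There, specialization is induced by the map $X_b\to X_0$ which collapses the vanishing sphere. By additivity and \cite{Chapman}, the rule takes the cell basing of $X_0$ to the cell basing of $X_b$. The same holds for the conjugate family. Hence $\tau(X_0)$ equals the constant given by (1) over $B-0$.
\end{proof}

\begin{lemma}\label{lem-fubini}
Let $f:X\to B$ be a bundle over a nonempty affine open subset $B\subset\PP^1$. Then $\cG$ is represented by a bounded complex of local systems $\cG^i$ of free $\Lambda$-modules, with monodromies $\rho_i:\Gamma\to GL_{r_i}(\Lambda)$ for a finite quotient $\Gamma$ of $\pi_1B$. Let $j\in\Wh(\Zh\Gamma)\subset K_1(\Zh\Gamma)$ be the torsion of $B$ with its $\Gamma$-torsor. For any such representation,
\[
\tau(X)=e(B)\,\tau(X_b)+\sum_i(-1)^i\rho_{i*}(j).
\]
\end{lemma}

\begin{proof}
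The curve $B$ is an \'etale $K(\pi,1)$. So $\cG$ comes from a bounded complex of finite $\Lambda[\Gamma]$-modules for some $\Gamma$. Take a resolution by free $\Lambda[\Gamma]$-modules of finite rank and truncate it far to the left. The new end term is stably free over $\Lambda$, hence free because $\Lambda$ is finite.

Choose a cell stratification of $B$ such that $f$ is semialgebraically trivial over each cell, and lift the cells to the $\Gamma$-cover. A basing of $\cG_b$ then gives one of $R\Gamma_c(B,\cG)=R\Gamma_c(X,\cL)$. The cell basing of $X_b$ gives the cell basing of $X$. Changing the first basing by $a\in A$ changes the second by $e(B)a$. Do the same for the conjugate bundle. It follows that $\tau(X)-e(B)\tau(X_b)$ is the torsion obtained by using one and the same basing of $\cG_b$ on both sides.

Take the basing given by bases of the $\cG^i_b$ and filter by $i$. This torsion is then $\sum(-1)^i\rho_{i*}(j')$, where $j'\in K_1(\ZZ/m[\Gamma])$ is the torsion of $B$ for the chosen lifts. Now $j'$ differs from $j$ by a scalar and an element $g\in\Gamma$. Scalars vanish in $A$. Also $\sum(-1)^i[\rho_i(g)]=0$ in $A$, since monodromy preserves the cell basing of $X_b$.
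\end{proof}

We next describe $j$. The passage from braid invariance to a central extension is modeled on the Conway--Parker argument (see \cite[Appendix]{FV}).

\begin{lemma}\label{lem-cocycle}
There is a normalized $2$-cocycle $J:H\times H\to\Wh(\Zh H)$, natural in $H$, with the following properties. Let $\widetilde H$ be the corresponding central extension, with section $s$, so that $s(g)s(h)=J(g,h)s(gh)$.
\begin{enumerate}
\item $J(g,h)=J(h,g)$ and $s(ghg^{-1})=s(g)s(h)s(g)^{-1}$.
\item Suppose that a torsor on an $N$-punctured sphere has monodromies $g_1,\dots,g_N$ along a standard system of loops. Then its torsion is $s(g_1)\cdots s(g_N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a family of punctured spheres with a base point. A finite torsor on one fiber has finite orbit under monodromy. So it extends to the family after a finite \'etale base change, and the extension is algebraic by Riemann's existence theorem. Apply this over the configuration space. Lemma \ref{lem-deform}(1) shows that the torsion is a function $j(g_1,\dots,g_N)$ of the tuple, which has product $1$. Changing the system of loops shows that $j$ is invariant under the moves $(\dots,g,h,\dots)\mapsto(\dots,ghg^{-1},g,\dots)$.

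Let $\mathbf u$ and $\mathbf v$ be two tuples with product $1$. Join the corresponding punctured spheres and their torsors at the base points, and smooth the node in an algebraic family with smooth total space. The torsor extends over a small disc in the base. As above, it then extends over an \'etale neighborhood. The nearby fiber has the concatenated tuple $\mathbf{uv}$. Lemma \ref{lem-deform}(2) and \eqref{eq-add} give $j(\mathbf{uv})=j(\mathbf u)+j(\mathbf v)$. A block with product $1$ can be moved past any entry without changing either. So inserting such a block $\mathbf v$ anywhere adds $j(\mathbf v)$.

Define
\begin{equation}\label{eq-J}
J(g,h)=j\big(g,h,(gh)^{-1}\big)-j\big(gh,(gh)^{-1}\big).
\end{equation}
The tuple $(\dots,g,h,(gh)^{-1},gh,\dots)$ contains the two blocks $(g,h,(gh)^{-1})$ and $((gh)^{-1},gh)$. Deleting one or the other gives
\[
j(\dots,g,h,\dots)=j(\dots,gh,\dots)+J(g,h).
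\]
Merging three adjacent entries in the two possible orders gives the cocycle identity. Since $j(1)=0$, the cocycle is normalized, and merging all entries gives (2). The move gives $J(g,h)=J(ghg^{-1},g)$, which is the second identity of (1). The first follows because inner automorphisms act trivially on $K_1$.
\end{proof}

We evaluate the class of a central extension on a $2$-cell by lifting its boundary word. Let
\[
\theta_\sigma:H_2(H;\ZZ)\to\Wh(\Zh H)
\]
be evaluation of $J$. It sends the class of a surface relation $\prod[a_i,b_i]=1$ to $\prod[s(a_i),s(b_i)]$.

For a finite ring $R$, apply Lemma \ref{lem-cocycle} to $GL_r(R)$ and push forward along $\Zh[GL_r(R)]\to M_r(R)$. This gives a cocycle $J_R$ with values in $K_1(R)$. By naturality, its value on block triangular matrices is the sum of its values on the diagonal blocks. Hence it defines a primitive class in $H^2(BGL(R)^+;K_1R)$. For $R=\Lambda$ we obtain a natural homomorphism
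\[
J_\Lambda:[Z,K(\Lambda)]\to H^2(Z;A),
\]
where $K(\Lambda)$ is the algebraic $K$-theory space.

\begin{lemma}\label{lem-index}
Let $\pi:E\to Z$ be a smooth fiber bundle over a finite complex, with closed fibers of even dimension and oriented vertical tangent bundle. Let $\varepsilon$ be the vertical Euler class. Suppose that $E$ has an $H$-torsor, and let $\beta\in H^2(E;A)$ be the pullback of $[J]\in H^2(H;A)$. Then $J_\Lambda(R\pi_*\cL)=\pi_!(\varepsilon\cup\beta)$.
\end{lemma}

\begin{proof}
The smooth index theorem \cite[Theorem 8.5]{DWW} says that the class in $[Z,K(\Lambda)]$ of the family of chain complexes $C_*(E_z;\cL)$ is the Becker--Gottlieb transfer of $[\cL]$. By Poincar\'e duality this family is an even shift of $R\pi_*\cL$. So $R\pi_*\cL$ is classified by a composite
\[
Z\to\Omega^\infty\Sigma^\infty E_+\to\Omega^\infty\Sigma^\infty BH_+\to K(\Lambda).
\]
The transfer of $\beta$ is $\pi_!(\varepsilon\cup\beta)$ by \cite{BG}. It therefore suffices to identify two primitive classes on
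\[
\Omega^\infty\Sigma^\infty BH_+\simeq\Omega^\infty\Sigma^\infty S^0\times\Omega^\infty\Sigma^\infty BH,
\]
namely the pullback of $J_\Lambda$ and the infinite loop extension of $[J]$.

Both vanish on the first factor, since $K_1(\ZZ/m)$ maps to zero in $A$. They agree on $BH$. A primitive class of degree $2$ on the second factor is determined by its restriction to $BH$. Indeed, $\Omega\Sigma BH\to\Omega^\infty\Sigma^\infty BH$ is $2$-connected, and $H^2(\Omega\Sigma BH;A)$ injects into $H^2(BH\times BH;A)$ by the James splitting.
\end{proof}

\begin{proposition}\label{prop-reduction}
For a complete variety $X$ with an $H$-torsor, $\tau(X)=\theta_\sigma(z(X))$, where $z(X)$ is pushed forward to $H_2(H;\ZZ)$.
\end{proposition}

\begin{proof}
It suffices to work in $A$. Fix $M\geq2$ with $MA=0$. For a morphism $\varphi:V\to X$ from any variety, let $z(V)$ be the component of degree $2$ of MacPherson's class of the constructible function $\varphi_*1_V$. For complete $V$ this is the image of the class defined before. The difference
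\[
d(V)=\tau(V)-\theta_\sigma(z(V))
\]
is additive as in \eqref{eq-add}. We prove $d(V)=0$ by induction on $n=\dim V$, the case $n=0$ being clear. We may assume $V$ irreducible. By induction, $d(V)$ depends only on the birational class of $V$ over $X$. Since $X$ is complete, we may assume $V$ smooth and projective.

\smallskip
\textbf{Step 1: choice of a pencil.}
We arrange that $V$ has a Lefschetz pencil whose number $N$ of singular fibers is a positive multiple of $M$. If $n=1$, a general pencil of large degree $k$ has $N=2k-e(V)$, and $e(V)$ is even. So a suitable $k$ exists.

Let $n\geq2$. Blowing up a point adds $n-1$ to $e(V)$. For $n\geq3$, blowing up a point and then a line in its exceptional divisor adds $3n-5$. We have $\gcd(n-1,3n-5)=\gcd(n-1,2)$, and $e(V)$ is even when $n$ is odd. So after blowing up we may assume $M\mid e(V)$. Take a general pencil in a high power $L$ of an ample bundle, with exponent divisible by $M$. Then $N>0$ is the top Chern number $c_n$ of the bundle of $1$-jets of $L$, so $N\equiv(-1)^ne(V)\equiv0\pmod M$.

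Blow up the base locus, and call the result $V$ again. We have $f:V\to\PP^1$ with $N$ singular fibers, each containing one critical point. Let $B$ be the set of regular values. Lemma \ref{lem-deform}(2) shows that each singular fiber has torsion $\tau(V_b)$. As $e(B)=2-N$, Lemma \ref{lem-fubini} and \eqref{eq-add} give
\begin{equation}\label{eq-pencil}
\tau(V)=2\tau(V_b)+\sum_i(-1)^i\rho_{i*}\,j(g_1,\dots,g_N).
\end{equation}

\smallskip
\textbf{Step 2: gluing the singular fibers.}
Let $T_1,\dots,T_N$ be the preimages of small closed discs around the critical values. These are isomorphic as smooth Lefschetz fibrations with $H$-torsors, by maps preserving the orientations of base and fiber. To see this, consider the pairs consisting of a hyperplane section with exactly one node and a line through it transverse to the dual variety. They form a connected space, since the dual variety is irreducible (compare \cite{Lamotke}). Along a path in this space the fibrations over small discs form a trivial family, by the Morse lemma with parameters and Ehresmann's theorem. The whole family maps to $X$, so the torsors are identified as well.

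Fix such isomorphisms $T_k\cong T_1$. Remove the open discs from $\PP^1$ and identify the $N$ boundary circles accordingly. This gives a $2$-complex $Z$ and a smooth fiber bundle $\pi:E\to Z$ with an $H$-torsor. Since $M\mid N$, both $Z$ and $E$ have fundamental classes modulo $M$.

\smallskip
\textbf{Step 3: the local systems $\cG^i$ descend to $Z$.}
The gluing gives isomorphisms $\alpha_k$, in the derived category of $\Lambda[\ZZ]$-modules, between the restrictions of $\cG$ to the boundary circles. The cohomology of $\ZZ$ with finite coefficients is the colimit of that of its finite quotients. So the $\alpha_k$ are defined over $\Lambda[\ZZ/a]$, for some multiple $a$ of the orders of the $g_k$. Replace $\Gamma$ by the image of $\pi_1B$ in $\Gamma\times H_1(B;\ZZ/a)$. Now every $g_k$ has order exactly $a$.

Restrict a free $\Lambda[\Gamma]$-resolution of $\cG$ to the subgroups $\langle g_k\rangle$. We obtain bounded above complexes of free $\Lambda[\ZZ/a]$-modules, with the same finite ranks, and the $\alpha_k$ are homotopy equivalences between them. Over a finite ring, such a complex is the sum of a minimal complex and a contractible one. A homotopy equivalence induces an isomorphism of the minimal parts. The contractible parts are then isomorphic by cancellation. Thus each $\alpha_k$ is represented by an isomorphism of complexes. After truncation, the $\cG^i$ glue to a complex of local systems on $Z$ which represents $R\pi_*\cL$. We use this complex in \eqref{eq-pencil}.

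\smallskip
\textbf{Step 4: evaluation.}
Up to homotopy, $Z$ has one $2$-cell, attached along a word $\prod_{k=1}^Nh_kth_k^{-1}$ whose factors are the standard loops. By Lemma \ref{lem-cocycle}(1), lifting this word by the section $s$ gives the product of the lifts of its $N$ factors. By Lemma \ref{lem-cocycle}(2), we get $\rho_{i*}j=\langle J_\Lambda(\cG^i),[Z]\rangle$. The additivity theorem of $K$-theory and Lemma \ref{lem-index} now show that the sum in \eqref{eq-pencil} is
\[
\langle J_\Lambda(R\pi_*\cL),[Z]\rangle=\langle\varepsilon\cup\beta,[E]\rangle .
\]

Let $\overline E=E\cup T_1$ be the quotient of $V$ in which all the $T_k$ are identified. The class $\beta$ is defined on $\overline E$. The class $\varepsilon$ has degree $2n-2$, so it extends uniquely over the critical point. The image of the fundamental cycle of $V$ is $[E]+N[T_1]$, which is $[E]$ modulo $M$. Therefore
\[
\tau(V)=2\tau(V_b)+\theta_\sigma(\varepsilon\cap[V]).
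\]
Away from the critical points, $TV$ is the sum of the vertical bundle and $f^*T\PP^1$. Hence $z(V)=2z(V_b)+\varepsilon\cap[V]$. We conclude that $d(V)=2d(V_b)=0$.
\end{proof}

\section{The homomorphism $\theta_\sigma$}\label{sec-theta}

Let $R=\overline{\ZZ}_p/p^m$, where $\overline{\ZZ}_p$ is the ring of integers of $\Qb_p$. This local ring is a union of finite rings. So $J_R$ is defined on $GL(R)$, with values in $R^\times$.

\begin{lemma}\label{lem-SK}
The cocycle $J_R$ vanishes on $H_2(GL(R);\ZZ)$. Consequently $\theta_\sigma$ takes values in $SK_1(\Zh H)$.
\end{lemma}

\begin{proof}
We have $H_2(GL(R))=K_2(R)\oplus H_2(R^\times)$, and $K_2$ of a commutative local ring is generated by Steinberg symbols (\cite{DS}). So $H_2(GL(R))$ is generated by commuting pairs. On these $J_R$ vanishes by Lemma \ref{lem-cocycle}(1). Every representation of $H$ over $\Qb_p$ is defined over $\overline{\ZZ}_p$. By naturality, the determinant of $\theta_\sigma(z)$ in it is $1$ modulo every $p^m$.
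\end{proof}

We use the following results of Oliver (\cite[Chapters 6--8]{Oliver}; see also \cite[Section 3]{CPT}). Let $P$ be a $p$-group and $\mathcal C(P)$ its set of conjugacy classes. Let $W$ be a finite unramified extension of $\ZZ_p$, with Frobenius $\phi$. Put $\Psi(\sum a_gg)=\sum\phi(a_g)g^p$. The integral logarithm
\[
L=(1-\tfrac1p\Psi)\circ\log:K_1(W[P])\to W[\mathcal C(P)]
\]
is a natural homomorphism, and it kills $P$.

The isomorphism $O:SK_1(\ZZ_pP)\to\overline H_2(P)$ is characterized as follows. Let $1\to D\to P'\to P\to1$ be a central extension of $p$-groups. Let $\overline D$ be the quotient of $D$ by the subgroup generated by those commutators $[g,h]$ which lie in $D$. Let $v'\in K_1(\ZZ_pP')$ lift $v\in SK_1(\ZZ_pP)$, and write $L(v')=\sum a_i(d_i-1)g_i$ with $d_i\in D$. Then the transgression $\overline H_2(P)\to\overline D$ sends $O(v)$ to $\prod d_i^{a_i}$. For a Schur cover $P'$, this transgression is an isomorphism.

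For a series $\ell$ in one variable, write $\partial\ell(x,y)=\ell(x)+\ell(y)-\ell(xy)$. The next lemma is an integral form of a vanishing theorem of Alekseev and Torossian \cite[Section 2]{AT}.

\begin{lemma}\label{lem-ell}
There is a unique $\ell_\sigma\in(t-1)\ZZ_p[[t-1]]$ such that $L(J(g,h))=\partial\ell_\sigma(g,h)$ for all elements $g,h$ of all finite $p$-groups. Here $L$ is applied to the $p$-component of $J$.
\end{lemma}

\begin{proof}
Let $C=\langle t\rangle$ be cyclic of order $p^N$, let $x,y$ be the standard generators of $C\times C$, and put $b(x,y)=L(J(x,y))$. In $\ZZ_p[C^3]$ we have
\begin{equation}\label{eq-b}
b(x,y)+b(xy,w)=b(y,w)+b(x,yw).
\end{equation}
Let $\ell_N(x)$ be the coefficient of $y^0$ in $b(x,y)$. Taking the coefficient of $w^0$ in \eqref{eq-b} gives $b=\partial\ell_N$. The map $\partial:\ZZ_p[C]\to\ZZ_p[C\times C]$ is injective. So the $\ell_N$ are unique and compatible, and they define $\ell_\sigma$. It has augmentation zero because $b$ does.

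Now pass to the limit over all finite $p$-quotients of the free group on $x,y$. The limit of the modules $\ZZ_p[\mathcal C(P)]$ is the module of formal series in cyclic words in $\xi=x-1$ and $\zeta=y-1$. It is torsion free. In this module, $LJ-\partial\ell_\sigma$ is symmetric, satisfies \eqref{eq-b}, and vanishes when $\xi$ and $\zeta$ commute. Suppose that it is nonzero, with lowest homogeneous term $r$ of degree $k$. Then $k\geq2$, $r(\xi,\xi)=0$, and $r$ is a symmetric cocycle for addition. Any symmetric cocycle satisfies
\[
r(2\xi,2\zeta)-2r(\xi,\zeta)=r(\xi+\zeta,\xi+\zeta)-r(\xi,\xi)-r(\zeta,\zeta),
\]
because doubling is a homomorphism in the abelian extension that it defines. Thus $(2^k-2)r=0$, a contradiction.
\end{proof}

Put $c(\sigma)=\ell_\sigma'(1)\in\ZZ_p$. If $\ell_N=\sum a_it^i$, then $c(\sigma)\equiv\sum ia_i\pmod{p^N}$.

\begin{lemma}\label{lem-scalar}
For a $p$-group $P$ and $z\in H_2(P;\ZZ)$, we have $O(\theta_\sigma(z))=-c(\sigma)z$ in $\overline H_2(P)$. The components of $\theta_\sigma(z)$ at the other primes vanish.
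\end{lemma}

\begin{proof}
For $l\neq p$, the ring $\ZZ_lP$ is a product of matrix rings over discrete valuation rings, so $SK_1(\ZZ_lP)=0$. This gives the last statement.

Represent $z$ by a relation $\prod[g_k,h_k]=1$, and lift the elements to a Schur cover $P'$. Then $w=\prod[g_k',h_k']\in D$ is the transgression of $z$. The element
\[
v'=\prod[s(g_k'),s(h_k')]\cdot s(w)^{-1}\in\Wh(\Zh P')
\]
lifts $\theta_\sigma(z)$. By Lemma \ref{lem-ell}, the rule $s(g)\mapsto\ell_\sigma(g)$ extends $L$ to a homomorphism on the central extension of $P'$ defined by $J$. It kills commutators. So for large $N$,
\[
L(v')=-\ell_\sigma(w)=-\sum a_i(w^i-1).
\]
The transgression of $O(\theta_\sigma(z))$ is therefore $w^{-c(\sigma)}$.
\end{proof}

We need groups for which $\overline H_2$ has large exponent. The following are of the kind considered by Bogomolov \cite{Bogomolov}.

\begin{example}\label{ex-group}
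Let $V=(\ZZ/p^{2b})^4$, with basis $e_1,\dots,e_4$. Let $P'=V\times\bigwedge^2V$, with product
\[
(v,\alpha)(w,\beta)=\Big(v+w,\ \alpha+\beta+\sum_{i<k}v_iw_k\,e_i\wedge e_k\Big).
\]
The commutator of these two elements is $v\wedge w$. Put $\omega=e_1\wedge e_2+e_3\wedge e_4$ and $P_b=P'/\langle\omega\rangle$. The $e_i$ generate $P_b$ and satisfy the surface relation of genus $2$. This gives a connected $P_b$-cover of a surface of genus $2$, whose class $z_b\in H_2(P_b;\ZZ)$ transgresses to $\omega$.

If $k\omega$ is a commutator $v\wedge w$, then its Pfaffian $k^2$ vanishes modulo $p^{2b}$, so $p^b\mid k$. Hence $z_b$ has order at least $p^b$ in $\overline H_2(P_b)$.
\end{example}

\begin{proposition}\label{prop-kummer}
We have $c(\sigma)=\pm\kappa_p(\sigma)/\chi(\sigma)$, with a sign independent of $p$ and $\sigma$.
\end{proposition}

\begin{proof}
Identify $C$ with $\mu_{p^N}$ by $t\mapsto\exp(2\pi i/p^N)$. By \eqref{eq-J}, the element $J(x,y)$ for $C\times C$ is the quotient of the torsions of two covers. One is the Fermat cover $U^{p^N}=T$, $V^{p^N}=1-T$ of $\PP^1-\{0,1,\infty\}$. The other is induced from the Kummer cover of $\Gm$ by $t\mapsto xy$. Both are defined over $\QQ(\mu_{p^N})$. If $\sigma$ fixes this field, the torsions are the determinants of $\sigma$ on $R\Gamma_c$, up to scalars and group elements. In particular, $c\bmod p^N$ is a continuous function on $\Gal(\Qb/\QQ(\mu_{p^N}))$.

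Let $\sigma$ be a Frobenius element over a prime $q\equiv1\pmod{p^N}$. For $a\in\FF_q^\times$, let $[a]\in C$ be the root of unity which reduces to $a^{(q-1)/p^N}$. Then $[p]=t^{\kappa_p(\sigma)}$. Let $W=\ZZ_p[\zeta_q]$, and consider the Gauss sum
\[
\fg=-\sum_{a\in\FF_q^\times}\zeta_q^a\,[a]\in W[C].
\]
It has augmentation $1$, so it is a unit. Since $\phi(\zeta_q)=\zeta_q^p$,
\begin{equation}\label{eq-gauss}
\phi(\fg)=[p]^{-1}\fg .
\end{equation}

Both covers have good tame reduction at $q$. Let $(\alpha,\beta)$ be a character of $C\times C$. The trace formula gives the inverse determinant of the geometric Frobenius on $R\Gamma_c$ (\cite[Sommes trig.]{SGA45}). For the Fermat cover it is
\[
-\sum_{a\neq0,1}\alpha([a])\beta([1-a])\quad\text{if }(\alpha,\beta)\neq(1,1),\qquad q^{-1}\quad\text{otherwise}.
\]
For the Kummer cover it is $1$ if $\alpha\beta\neq1$, and $q^{-1}$ otherwise. In every case the quotient is $\alpha(\fg)\beta(\fg)/(\alpha\beta)(\fg)$, by the classical formulas for Jacobi sums. Thus, up to a group element, $J(x,y)$ is $\fg(x)\fg(y)/\fg(xy)$. Here the conventions for Frobenius and for torsors may invert this element, or replace $[a]$ by $[a]^{-1}$. Either change multiplies $c$ by a sign independent of $p$, $N$ and $q$. Up to these changes, the injectivity of $\partial$ gives $\ell_N=L(\fg)$.

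Lift $\fg$ to a series $g(t)\in1+(t-1)W[[t-1]]$. Then $L(\fg)$ is the image of the series $\log g(t)-\frac1p\log g^\phi(t^p)$, which is integral by Dwork's lemma. Its derivative at $1$ is $g'(1)-\phi(g'(1))$. By \eqref{eq-gauss}, this is $\kappa_p(\sigma)$ modulo $p^N$. Chebotarev's theorem now gives $c\equiv\pm\kappa_p\pmod{p^N}$ on $\Gal(\Qb/\QQ(\mu_{p^N}))$. Hence $d=c\mp\kappa_p/\chi$ vanishes on $\ker\chi$.

To treat all $\sigma$, let $X$ be a curve of genus $2$ with the cover of Example \ref{ex-group}. The class of $X^\sigma$ in $H_2(P_b)$ is $\chi(\sigma)^{-1}z_b$. The composition formula for torsion, Proposition \ref{prop-reduction} and Lemma \ref{lem-scalar} give
\[
c(\rho\sigma)=c(\sigma)+\chi(\sigma)^{-1}c(\rho)
\]
modulo $p^b$. As $b$ is arbitrary, this holds exactly. The function $\kappa_p/\chi$ satisfies the same identity, and so does $d$. It follows that $d$ factors through $\chi$. Complex conjugation $\iota$ acts by homeomorphisms and fixes the real roots of $p$, so $d(\iota)=0$. Then $d(\sigma)=d(\iota\sigma)=d(\sigma\iota)=-d(\sigma)$, and $d=0$.
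\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-theta} and Theorem \ref{thm-torsion}]
Choose $\sigma_0$ with $\kappa(\sigma_0)/\chi(\sigma_0)=1$, and define $\Theta=\theta_{\sigma_0}$. Lemmas \ref{lem-SK} and \ref{lem-scalar} and Proposition \ref{prop-kummer} show that $\Theta$ has the properties in Lemma \ref{lem-theta}. They also show that $\theta_\sigma=\chi(\sigma)^{-1}\kappa(\sigma)\Theta$ on $p$-groups, for every $p$. By naturality and passage to Sylow subgroups, this holds on all finite groups. Now apply Proposition \ref{prop-reduction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Suppose that $\chi(\sigma)\neq1$. By \eqref{eq-z}, $\sigma$ multiplies the class $z$ by $\chi(\sigma)^{-1}$. So it moves the normal invariant of the identity, both for a curve and for $\PP^n$.

Suppose now that $\chi(\sigma)=1$. Then the normal invariant of $u_\sigma$ is trivial, and $\kappa_p(\sigma)\neq0$ for some $p$. A curve of genus at least $2$ has a continuous map of degree one to a surface of genus $2$. So it has a $P_b$-cover with class $z_b$. The corresponding torsion is $\kappa_p(\sigma)\Theta(z_b)$, which is nonzero for large $b$. This proves (1).

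For (2), choose $b$ with $(n-2)\kappa_p(\sigma)\not\equiv0\pmod{p^b}$. Let $X'\to X$ be the $P_b$-cover of a curve of genus $2$ over $\Qb$. We use the Godeaux--Serre construction. Embed $X'$ equivariantly in the projective space $\PP$ of a representation of $P_b$. Add copies of the regular representation until the non-free locus has codimension greater than $n$. Cut $\PP/P_b$ by general hypersurfaces of high degree containing $X$, down to dimension $n$. The resulting variety $Y_0$ misses the image of the non-free locus, and it is smooth by \cite{KA}, since $n>2\dim X$. Its preimage in $\PP$ is a smooth complete intersection, so $\pi_1Y_0=P_b$.

Let $Y_1$ be the blow-up of $Y_0$ along $X$. It has the same fundamental group. The exceptional fibers are copies of $\PP^{n-2}$, so the functoriality of MacPherson's class gives
\[
z(Y_1)-z(Y_0)=(n-2)z_b\in H_2(P_b;\ZZ).
\]
The torsions of $u_\sigma$ for $Y_0$ and $Y_1$ thus differ by $(n-2)\kappa_p(\sigma)\Theta(z_b)\neq0$. One of them is nonzero.
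\end{proof}

\section{Proof of Theorem \ref{thm-open}}\label{sec-open}

Assume that the torsion vanishes for abelian torsors on $\PP^1-\{0,1,\infty\}$. Since $j(g,g^{-1})=j(g,1,g^{-1})$, the cocycle $J$ then vanishes on abelian groups. We show that it vanishes on all finite groups.

Let $R=\overline{\ZZ}_p/p^m$, and write the values of $J_R$ additively. By assumption, $J_R$ vanishes on the group of upper triangular matrices. The group $SL(R)$ is perfect. So by Lemma \ref{lem-SK} there is a unique function $\gamma$ on it with $J_R(g,h)=\gamma(g)+\gamma(h)-\gamma(gh)$. By uniqueness, $\gamma$ is invariant under conjugation by $GL(R)$. It is a homomorphism on the upper triangular subgroup of $SL(R)$.

Every elementary matrix is conjugate to a commutator in this subgroup, so $\gamma$ kills it. The three matrices in
\[
\operatorname{diag}(a,1,a^{-1})=\operatorname{diag}(a,a^{-1},1)\operatorname{diag}(1,a,a^{-1})
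\]
are conjugate, so $\gamma$ kills them too. Thus $\gamma$ vanishes on triangular matrices. Every matrix over the valuation ring $\overline{\ZZ}_p$, and hence over $R$, is conjugate to a triangular one. So $\gamma=0$. Replacing $g$ by $g\oplus\det(g)^{-1}$, we get $J_R=0$ on all of $GL(R)$.

It follows that $J$ takes values in $SK_1$. Its $p$-component on the free generators $x,y$ is then an element of $\varprojlim SK_1(\ZZ_pH)$, where $H$ runs over the finite quotients of the free group. This limit is zero; we recall the argument from \cite{Witte}. By \cite[Chapter 12]{Oliver} and \cite[Theorem 1.7]{CPT}, the group $SK_1(\ZZ_pH)$ is naturally a quotient of the finite group $H_2(H;\ZZ_p[H_r])$, where $H_r$ is the set of $p$-regular elements with the conjugation action. The limit of these groups is the second homology of a free profinite group with profinite coefficients, which vanishes. By naturality, $J=0$.

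So all punctured spheres have zero torsion, by Lemma \ref{lem-cocycle}. Every irreducible variety of positive dimension has a dense open subset which is a bundle over an open subset of $\Aff^1$. Lemma \ref{lem-fubini}, \eqref{eq-add} and induction on the dimension now show that all torsions vanish. The converse is trivial.

Finally, every abelian torsor on $\PP^1-\{0,1,\infty\}$ is induced from a Fermat cover, so it is defined over $\QQ(\mu_\infty)$. Its torsion is therefore a continuous homomorphism from $\Gal(\Qb/\QQ(\mu_\infty))$ to an abelian group. It vanishes on the closed commutator subgroup of $\Gal(\Qb/\QQ(\mu_\infty))$, which by the Kronecker--Weber theorem is the closed second derived subgroup of $\Gal(\Qb/\QQ)$. \qed

\end{document}
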